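\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Conjecture}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{claim}[lem]{Claim}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\op}{\mathrm{op}}


\title[The L\"uck twisted conjecture for sofic groups]{An elementary proof of
the L\"uck twisted conjecture for sofic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

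\begin{abstract}
Boschheidgen and Jaikin-Zapirain showed that, over a sofic group, twisting by
a complex representation of dimension $k$ multiplies $L^2$-Betti numbers by
$k$. We deduce their theorem from the sofic L\"uck approximation in about a
page, by a single reduction to a finite ring. We also give a short proof of
the sofic L\"uck approximation over $\CC$, so that the whole argument depends
only on classical results.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $\rk_G$ be the von Neumann rank on matrices over
$\CC[G]$ (see Subsection \ref{prelim:l2}). A matrix over $\CC[G]$ is a finite
sum $A=\sum_g A_g\,g$, where the $A_g$ are complex matrices. Its twist by a
representation $\sigma:G\to\GL_k(\CC)$ is
$$\tilde\sigma(A)=\sum_g\bigl(A_g\otimes\sigma(g)\bigr)g.$$
L\"uck's question on twisted $L^2$-Betti numbers \cite[Question 0.1]{Lu18}
takes the following form in \cite{BJ22}.

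\begin{Conjecture}[The L\"uck twisted conjecture]\label{twist}
The equality
$$\rk_G(\tilde\sigma(A))=k\cdot\rk_G(A)$$
holds for all representations $\sigma:G\to\GL_k(\CC)$ and all
$A\in\Mat_{n\times m}(\CC[G])$.
\end{Conjecture}

L\"uck \cite{Lu18} settled the case of torsion-free elementary amenable
groups, and Kielak and Sun \cite{KS21} that of locally indicable groups; see
\cite[Section 12]{KKL23} for a survey. This note gives a simpler proof of the
main result of \cite{BJ22}.

\begin{teo}[Boschheidgen, Jaikin-Zapirain]\label{main}
Conjecture \ref{twist} is true whenever $G$ is sofic.
\end{teo}

The proof in \cite{BJ22}, which is the only earlier one we know, has two
stages. Algebraic coefficients are reduced modulo primes of a number field,
with the help of torsion estimates from \cite[Section 8]{Ja19}. Complex
coefficients are then reached through the Euclidean density of algebraic
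points on varieties and two semicontinuity properties of $\rk_G$. Both stages
use the sofic L\"uck approximation (Theorem \ref{soficluck}). Over $\CC$ this
is a main result of Jaikin-Zapirain's long paper \cite{Ja19}, where it is
proved with the theory of $*$-regular rings and Sylvester rank functions.

Our argument keeps one idea of \cite{BJ22}, which has a precursor in
\cite[Lemma 1.1]{Lu18}: over a finite ring, the twist becomes a change of
basis once the sofic approximation is multiplied by a suitable finite $G$-set.
The difference is that we go from $\CC$ to a finite ring directly. Restriction
of scalars and clearing of denominators give matrices with coefficients in
$\Z[x_1,\ldots,x_d]$. We substitute large integers for the variables, one at a
time, and then reduce modulo a large prime. If a step with the integer $b$
lowers a rank by $q$, then $b^q$ divides a nonzero coefficient of a minor, and
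so $q$ is small. This replaces both stages of \cite{BJ22}, and is carried out
in Section \ref{sec:main}.

A reader who takes the sofic L\"uck approximation for granted, as in
\cite{BJ22}, can stop there. In Section \ref{sec:approx} we remove this last
dependence on \cite{Ja19} by proving the approximation theorem from scratch.
The point is that an integer polynomial cannot be very small on a small torus
whose center has algebraically independent coordinates. The model for this
step is an argument of Thom \cite[Section 3]{Th08}, inspired by Roy and
Waldschmidt \cite{RW04}. He used the discriminants of irreducible factors to
show that the roots of monic integer polynomials, if they lie in a fixed disc,
cannot concentrate at a transcendental number. We extend his argument to
several variables by applying an induction hypothesis to the discriminant.

\section{Preliminaries}

\subsection{General notation}
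Rings and their homomorphisms are unital. Throughout, $F$ is a finitely
generated free group, and an {\bf $F$-set} is a finite nonempty set with a
right action of $F$. We write an $n\times m$ matrix over a group ring $R[F]$
as $B=\sum_wB_w\,w$, and call the entries of the $B_w$ its coefficients.
Applying a homomorphism $\psi:R\to\Mat_r(R')$ to the coefficients gives an
$nr\times mr$ matrix $\psi(B)$ over $R'[F]$.

For an $F$-set $X$, let $B_X$ be the $n|X|\times m|X|$ matrix over $R$ with
blocks
$$(B_X)_{u,v}=\sum_{w:\ uw=v}B_w\qquad(u,v\in X).$$
It represents right multiplication by $B$ on $R[X]^n$. If $R$ is a commutative
domain, we set $\rk_X(B)=\rank(B_X)/|X|$, the rank being taken over the field
of fractions.

\subsection{The von Neumann rank}\label{prelim:l2}
Let $e_1,\ldots,e_n$ be the standard $\CC[G]$-basis of
$\CC[G]^n\subseteq l^2(G)^n$. For a bounded operator $T$ on $l^2(G)^n$ that
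commutes with left translations, put $\Tr_G(T)=\sum_j\langle e_jT,e_j\rangle$.
The {\bf von Neumann rank} of $A\in\Mat_{n\times m}(\CC[G])$ is
$$\rk_G(A)=n-\Tr_G(\Pi),$$
where $\Pi$ is the orthogonal projection onto $\{v\in l^2(G)^n: vA=0\}$. It
can be computed in any subgroup of $G$ containing the support of $A$. If
$G=F/N$ and $B$ is a matrix over $\CC[F]$, then $\rk_G(B)$ means the rank of
its image over $\CC[G]$.

\subsection{Sofic approximations}
A sequence $\{X_i\}$ of $F$-sets is a {\bf sofic approximation} of $G=F/N$ if
the proportion $|\Fix_{X_i}(w)|/|X_i|$ of points fixed by $w$ tends to $1$ for
each $w\in N$ and to $0$ for each $w\in F\setminus N$. A group is {\bf sofic}
if all its finitely generated subgroups admit such approximations. We will
prove the next theorem, which is \cite[Theorem 1.3]{Ja19}, in Section
\ref{sec:approx}.

\begin{teo}[The sofic L\"uck approximation]\label{soficluck}
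If $\{X_i\}$ is a sofic approximation of $G=F/N$ and $B$ is a matrix over
$\CC[F]$, then $\rk_{X_i}(B)\to\rk_G(B)$.
\end{teo}

\subsection{Polynomial coefficients}\label{prelim:poly}
We abbreviate $\Z[x_1,\ldots,x_d]$ to $\Z[x]$, allowing $d=0$. For a
polynomial $P$, let $\|P\|$ be the sum of the absolute values of its
coefficients, and let $\deg P=\sum_j\deg_{x_j}P$. The norm is
submultiplicative, so expanding a determinant gives
\begin{equation}\label{det}
\|\det(M_{ij})\|\le\prod_i\sum_j\|M_{ij}\|.
\end{equation}
Let $C$ be a matrix over $\Z[x][F]$. The degrees of the entries of $C_X$, and
the sum of their norms along any row, are bounded independently of $X$. Hence
there is $c>0$, depending only on $C$, such that
\begin{equation}\label{minor}
\deg P+\log\|P\|\le c|X|\quad
\text{for every $X$ and every nonzero minor $P$ of $C_X$.}
\end{equation}

Now let $K\subseteq\CC$ be a finitely generated field with transcendence basis
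$t=(t_1,\ldots,t_d)$ over $\Q$. We identify $\Q(t)$ with $\Q(x)$. Put
$r=[K:\Q(t)]$ and let
$$\iota:K\to\Mat_r(\Q(t))$$
be the regular representation. As the extension is separable, $\iota$ is
conjugate over $\CC$ to $\diag(\tau_1,\ldots,\tau_r)$, where the $\tau_j$ are
the $\Q(t)$-embeddings of $K$ in $\CC$ and $\tau_1$ is the inclusion. So for
any matrix $B$ over $K[F]$ there are invertible complex matrices $U$ and $V$
with
\begin{equation}\label{res}
U\iota(B)V=B\oplus\tau_2(B)\oplus\cdots\oplus\tau_r(B).
\end{equation}
Field embeddings preserve ranks, and therefore
$\rk_X(\iota(B))=r\cdot\rk_X(B)$.

\section{The proof of the main theorem}\label{sec:main}

In the first subsection we map the coefficients to a finite ring without
changing ranks much. In the second we undo the twist over that ring.

\subsection{Reduction to a finite ring}

\begin{lem}\label{special}
Let $C$ be a matrix over $\Z[x][F]$ and let $\epsilon>0$. There are a prime
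$p$ and a homomorphism $\phi:\Z[x]\to\F_p$ such that, for every $F$-set $X$,
$$0\le\rk_X(C)-\rk_X(\phi(C))\le\epsilon.$$
\end{lem}

\begin{proof}
Take $c$ as in (\ref{minor}) and a prime $b$ with $c/\log b\le\epsilon/2$. Put
$\pi=x_d-b$ if $d\ge1$ and $\pi=b$ if $d=0$, and let $C'$ be the reduction of
$C$ modulo $\pi$.

Given $X$, let $s$ and $s-q$ be the ranks of $C_X$ and $C'_X$. Reduction
cannot increase a rank, so $q\ge0$. Choose an $s\times s$ submatrix of $C_X$
with determinant $P\ne0$. Modulo $\pi$ it has rank at most $s-q$. Its Smith
normal form over the discrete valuation ring $\Z[x]_{(\pi)}$ shows that
$\pi^q$ divides $P$ in that ring, and hence in $\Z[x]$. It follows that $b^q$
divides a nonzero coefficient of $P$ (if $d\ge1$, look at the terms of lowest
degree in $x_d$). Thus $q\log b\le\log\|P\|\le c|X|$, and so
$$0\le\rk_X(C)-\rk_X(C')\le\epsilon/2.$$
If $d=0$ we are done. Otherwise $C'$ has coefficients in
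$\Z[x_1,\ldots,x_{d-1}]$, and we apply induction on $d$ to $C'$ and
$\epsilon/2$.
\end{proof}

\begin{pro}\label{reduction}
Let $R$ be a finitely generated subring of $\CC$, let $B_1,B_2$ be matrices
over $R[F]$ and let $0<\epsilon<1$. There are $r\ge1$, a prime $p$ and a
homomorphism $\psi:R\to\Mat_r(\F_p)$ such that, for every $F$-set $X$,
$$0\le r\cdot\rk_X(B_j)-\rk_X(\psi(B_j))\le\epsilon\qquad(j=1,2).$$
\end{pro}

\begin{proof}
Let $K$ be the field of fractions of $R$, and take $r$ and $\iota$ as in
Subsection \ref{prelim:poly}. Choose a finite generating set of $R$ that
includes the coefficients of $B_1$ and $B_2$, and let $0\ne f\in\Z[x]$ be a
common denominator for its image under $\iota$. Then
$\iota(R)\subseteq\Mat_r(\Z[x][1/f])$, and Lemma \ref{special} applies to
$$C=(f)\oplus f\iota(B_1)\oplus f\iota(B_2).$$
Under the resulting map $\phi$, the value of $\rk_X$ increases on no summand,
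so it drops by at most $\epsilon$ on each of them. Since $\epsilon<1$, the
first summand gives $\phi(f)\ne0$. Hence $\phi$ extends to $\Z[x][1/f]$, and
the other two summands show that $\psi=\phi\circ\iota$ is as required.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Replace $G$ by the subgroup generated by the support of $A$. Then $G=F/N$ has
a sofic approximation $\{X_i\}$. Lift $A$ to a matrix $B$ over $\CC[F]$ and
regard $\sigma$ as a representation of $F$. Let $R\subseteq\CC$ be a finitely
generated ring that contains the coefficients of $B$ and satisfies
$\sigma(F)\le\GL_k(R)$. Fix $0<\epsilon<1$, and let $\psi:R\to\Mat_r(\F_p)$ be
given by Proposition \ref{reduction} for $B$ and $\tilde\sigma(B)$.

The ring $S=\psi(R)$ is finite and commutative. Let $F$ act on
$$Y_i=X_i\times\GL_k(S)\quad\text{by}\quad
(u,\gamma)w=\bigl(uw,\ \gamma\,\psi(\sigma(w))\bigr).$$
We have $\Fix_{Y_i}(w)\subseteq\Fix_{X_i}(w)\times\GL_k(S)$, with equality
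when $w\in N$. So $\{Y_i\}$ is again a sofic approximation of $G$.

\begin{claim}\label{untwist}
For all $i$, $\rk_{Y_i}(\psi(\tilde\sigma(B)))=k\cdot\rk_{Y_i}(\psi(B))$.
\end{claim}

\begin{proof}
View $M=\psi(B)_{Y_i}$ and $\tilde M=\psi(\tilde\sigma(B))_{Y_i}$ as matrices
over $S$. Every $w\in F$ that takes $y=(u,\gamma)$ to $y'=(u',\gamma')$
satisfies $\psi(\sigma(w))=\gamma^{-1}\gamma'$. Therefore
$$\tilde M_{y,y'}=M_{y,y'}\otimes\gamma^{-1}\gamma'
=(I_n\otimes\gamma)^{-1}(M_{y,y'}\otimes I_k)(I_m\otimes\gamma').$$
So $\tilde M$ arises from $M\otimes I_k$ by multiplication on both sides by
block diagonal matrices that are invertible over $S$, and hence over $\F_p$.
Up to the order of rows and columns, $M\otimes I_k$ is a direct sum of $k$
copies of $M$.
\end{proof}

The claim and the choice of $\psi$ give
$$|\rk_{Y_i}(\tilde\sigma(B))-k\cdot\rk_{Y_i}(B)|\le k\epsilon/r\le k\epsilon
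\quad\text{for all }i.$$
By Theorem \ref{soficluck},
$|\rk_G(\tilde\sigma(A))-k\cdot\rk_G(A)|\le k\epsilon$. As $\epsilon$ was
arbitrary, the theorem follows. \qed

\section{The proof of the sofic L\"uck approximation}\label{sec:approx}

This section does not use the previous one. We first bound integer polynomials
from below near a generic point, and then apply the bound to minors.

\subsection{Integer polynomials near a generic point}
Let $\T$ be the unit circle. We integrate over $\T^d$ (a point if $d=0$) with
respect to the Haar probability measure. The {\bf logarithmic Mahler measure}
of $0\ne P\in\CC[x]$ is $\mm(P)=\int_{\T^d}\log|P|$. We need Jensen's formula
$$\int_{\T}\log|\delta y-\alpha|\,dy=\log\max(\delta,|\alpha|)
\qquad(\delta>0,\ \alpha\in\CC)$$
and Mahler's inequality \cite{Ma62}
$$\mm(P)\le\log\|P\|\le\mm(P)+(\log2)\deg P.$$
Jensen's formula shows that $\mm(P)\ge\mm(a)$, where $a$ is the leading
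coefficient of $P$ with respect to $x_d$. By induction on $d$, we get
$\mm(P)\ge0$ for $0\ne P\in\Z[x]$. For such $P$ we put $h(P)=\deg P+\mm(P)$.
Then $h(PQ)=h(P)+h(Q)$ and
\begin{equation}\label{height}
\max(\deg P,\log\|P\|)\le h(P)\le\deg P+\log\|P\|.
\end{equation}

\begin{pro}\label{small}
Let $t_1,\ldots,t_d\in\CC$ be algebraically independent over $\Q$ and let
$\epsilon>0$. There is $0<\delta_0<1$ such that, for all $0<\delta\le\delta_0$
and all $0\ne P\in\Z[x]$,
$$\mm_\delta(P):=\int_{\T^d}\log|P(t+\delta z)|\,dz\ \ge\
\epsilon\,h(P)\log\delta.$$
\end{pro}

\begin{proof}
We use induction on $d$. For $d=0$ the left side is nonnegative and the right
side is nonpositive. Let $d\ge1$. It suffices to assume $\epsilon<1$ and prove
the inequality with $4\epsilon$ in place of $\epsilon$. Each time we take
$\delta$ small below, the bound will depend only on $t$ and $\epsilon$. By
induction, for small $\delta$,
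\begin{equation}\label{ind}
\mm_\delta(Q)\ge\frac{\epsilon^3}{12}\,h(Q)\log\delta
\quad\text{for all }0\ne Q\in\Z[x_1,\ldots,x_{d-1}].
\end{equation}
Since $\mm_\delta$ and $h$ are additive on products, it remains to treat
irreducible $P$ of degree $l\ge1$ in $x_d$. Write $h=h(P)$, so that $h\ge l$.
By (\ref{height}), only finitely many such $P$ have $h<1/\epsilon$. They
satisfy the inequality for small $\delta$, because
$\mm_\delta(P)\to\log|P(t)|>-\infty$ as $\delta\to0$. So we assume that
$\epsilon h\ge1$.

Let $a$ be the leading coefficient of $P$, and $D$ the resultant of $P$ and
$\partial P/\partial x_d$, both with respect to $x_d$. Then $h(a)\le h$, and
$D\ne0$ because $P$ is irreducible. The Sylvester matrix defining $D$ has
$2l-1\le2h$ rows, and the norms of the entries in each row add up to at most
$l\|P\|\le e^{2h}$. Hence $\deg D\le2h^2$ and, by (\ref{det}),
$\log\|D\|\le4h^2$. So $h(D)\le6h^2$, and (\ref{ind}) gives
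\begin{equation}\label{lower}
\mm_\delta(a)\ge\epsilon h\log\delta,\qquad
\mm_\delta(D)\ge\tfrac12\epsilon^3h^2\log\delta.
\end{equation}

Put $t'=(t_1,\ldots,t_{d-1})$. For almost every $z\in\T^{d-1}$ the number
$a_z=a(t'+\delta z)$ is nonzero, and we can factor
$$P_z(y):=P(t'+\delta z,\,t_d+y)=a_z\prod_{j=1}^l(y-\alpha_j).$$
Let $\nu(z)$ be the number of $j$ with $|\alpha_j|\le\delta^\epsilon$, and let
$\bar\nu=\int_{\T^{d-1}}\nu(z)\,dz$.

\begin{claim}\label{few}
If $\delta$ is small, then $\bar\nu\le2\epsilon h$.
\end{claim}

\begin{proof}
Let $\kappa=1+\log(1+\max_j|t_j|)$. By (\ref{height}), $|P_z|\le e^{\kappa h}$
on $\T$, so
$$\log|a_z|+\sum_j\log\max(1,|\alpha_j|)=\mm(P_z)\le\kappa h.$$
Consider the identity
$$|D(t'+\delta z)|=|a_z|^{2l-1}\prod_{i\ne j}|\alpha_i-\alpha_j|.$$
We always have $|\alpha_i-\alpha_j|\le2\max(1,|\alpha_i|)\max(1,|\alpha_j|)$.
For the $\nu(\nu-1)$ ordered pairs of roots of modulus at most
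$\delta^\epsilon$, this bound can be multiplied by $\delta^\epsilon$. Hence
\begin{align*}
\log|D(t'+\delta z)|&\le l^2+(2l-1)\mm(P_z)+\epsilon\,\nu(\nu-1)\log\delta\\
&\le(1+2\kappa)h^2+\epsilon\,\nu(\nu-1)\log\delta.
\end{align*}
Integrate over $z$ and compare with (\ref{lower}). Together with the
Cauchy--Schwarz inequality, this gives, for small $\delta$,
$$\bar\nu(\bar\nu-1)\le\int_{\T^{d-1}}\nu(\nu-1)\le
\Bigl(\frac{\epsilon^2}{2}+\frac{1+2\kappa}{\epsilon|\log\delta|}\Bigr)h^2
\le\epsilon^2h^2.$$
Thus $\bar\nu\le\epsilon h+1\le2\epsilon h$.
\end{proof}

Finally, by Jensen's formula,
$$\int_\T\log|P_z(\delta y)|\,dy=\log|a_z|+\sum_j\log\max(\delta,|\alpha_j|)
\ge\log|a_z|+(\nu(z)+\epsilon l)\log\delta.$$
Integrating over $z$ and using (\ref{lower}), Claim \ref{few} and $l\le h$, we
obtain $\mm_\delta(P)\ge4\epsilon h\log\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{soficluck}}
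As in L\"uck's original argument \cite{Lu94}, a lower bound for determinants
limits the number of small singular values. The passage to the sum of all
conjugates, with which we begin, also appears in \cite[Section 4]{Th08}.

\begin{lem}\label{singular}
Let $B$ be a matrix over $\CC[F]$. For every $\epsilon>0$ there is $\delta>0$
such that, for every $F$-set $X$, at most $\epsilon|X|$ singular values of
$B_X$ (counted with multiplicity) lie in $(0,\delta]$.
\end{lem}

\begin{proof}
The stated property of $B$ passes to direct summands. It is also unaffected by
multiplying $B$ on either side by an invertible complex matrix, since this
changes the singular values of $B_X$ by factors bounded above and below
independently of $X$. Using (\ref{res}) and clearing denominators, we may
therefore assume that $B=C(t)$, where $C\in\Mat_{n\times m}(\Z[x][F])$ and
$t_1,\ldots,t_d$ are algebraically independent.

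The operator norm satisfies $\|E_X\|_{\op}\le\sum_w\|E_w\|_{\op}$ for any
matrix $E$ over $\CC[F]$. So there is $L\ge1$ such that, for all $X$, all
$0<\delta<1$ and all $z\in\T^d$,
$$\|B_X\|_{\op}\le L\quad\text{and}\quad
\|C(t+\delta z)_X-B_X\|_{\op}\le L\delta.$$

Let $s\le n|X|$ be the rank of $B_X$, and let $q$ be the number of its
singular values in $(0,\delta]$. Choose an $s\times s$ submatrix $M$ of $C_X$
with $P=\det M\ne0$. The $j$th largest singular value of a matrix does not
increase on passing to a submatrix, and a perturbation moves it by at most the
norm of the perturbation. Hence all singular values of $M(t+\delta z)$ are at
most $2L$, and $q$ of them are at most $2L\delta$. Thus
$|P(t+\delta z)|\le(2L)^{n|X|}\delta^q$.

On the other hand, $h(P)\le c|X|$ by (\ref{minor}) and (\ref{height}). Apply
Proposition \ref{small} with $\epsilon/(2c)$. For $\delta$ small enough,
independently of $X$, we get
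$$\tfrac\epsilon2|X|\log\delta\le\mm_\delta(P)\le n|X|\log(2L)+q\log\delta.$$
So $q/|X|\le\epsilon/2+n\log(2L)/|\log\delta|$, which is at most $\epsilon$
for small $\delta$.
\end{proof}

We can now prove the theorem. Let $B$ have $n$ rows and put
$B^*=\sum_wB_w^*\,w^{-1}$. Let $\mu$ be the spectral measure, with respect to
$\Tr_G$, of right multiplication by $BB^*$ on $l^2(G)^n$. Let $\mu_i$ be the
measure that counts the eigenvalues of $B_{X_i}(B_{X_i})^*$, divided by
$|X_i|$. Then
$$\mu(\{0\})=n-\rk_G(B)\quad\text{and}\quad\mu_i(\{0\})=n-\rk_{X_i}(B).$$
All these measures are supported in one compact subinterval of $[0,\infty)$.
If $(BB^*)^j=\sum_wE_w\,w$, then
$$\int\lambda^j\,d\mu_i=\sum_w\tr(E_w)\frac{|\Fix_{X_i}(w)|}{|X_i|}
\ \longrightarrow\ \sum_{w\in N}\tr(E_w)=\int\lambda^j\,d\mu.$$
So $\mu_i\to\mu$ weakly. Given $\epsilon>0$, take $\delta$ from Lemma
\ref{singular}. In $[0,\infty)$ the set $\{0\}$ is closed and the set
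$[0,\delta^2)$ is open, so the Portmanteau theorem
\cite[Theorem 11.1.1]{Du02} yields
$$\limsup_{i\to\infty}\mu_i(\{0\})\le\mu(\{0\})
\le\liminf_{i\to\infty}\mu_i([0,\delta^2))
\le\liminf_{i\to\infty}\mu_i(\{0\})+\epsilon.$$
Hence $\mu_i(\{0\})\to\mu(\{0\})$, that is, $\rk_{X_i}(B)\to\rk_G(B)$. \qed

\end{document}
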